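\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[White noise limits of singular diffusion equations]{White noise limits of singular stochastic diffusion equations and of their invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

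\begin{abstract}
We determine the limit of the singular stochastic $p$-Laplace equation, $p\in(1,2)$, as its additive noise approaches space-time white noise. On the torus of any dimension, after the drift is multiplied by an explicit power of the correlation length, the solutions converge in mean square to the solution of a non-degenerate linear stochastic heat equation. The invariant measures converge to a Gaussian free field whose covariance is continuous in $p$.

The results hold for a class of maximal monotone fluxes which may be multi-valued. This class includes the total variation flow with any positive viscosity.
\end{abstract}
\keywords{Stochastic $p$-Laplace equation, total variation flow, white noise, invariant measure, Gaussian free field, homogenization}
\subjclass[2020]{60H15; 35K67, 37L40, 35B27}
\maketitle

\section{Introduction}

Let $\T=\R^d/\mathbb Z^d$, $d\ge1$, and let $W$ be a cylindrical Wiener process on $L^2(\T)$ with respect to a filtration $\{\F_t\}$. Fix a smooth even probability density $\rho$ supported in the unit ball, and put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. For $p\in(1,2)$ we study the limit $\eps\to0$ of
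\[
(\mathrm{PL}_p^\eps)\qquad dX=\eps^{d(p-2)/2}\div\big[|\nabla X|^{p-2}\nabla X\big]\,dt+\rho_\eps*dW .
\]
This is a special case of the inclusion
\[
(\mathrm E_A^\eps)\qquad dX\in\eps^{-d/2}\div A\big(\eps^{d/2}\nabla X\big)\,dt+\rho_\eps*dW .
\]
Here the \emph{flux} $A:\R^d\to2^{\R^d}$ is an everywhere defined maximal monotone map. We assume that there are $K\ge1$ and $p\in(1,2)$ such that, for all $a\in A(v)$ and $b\in A(w)$,
\begin{align}
|a-b|^2&\le K\big(1+(a-b)\cdot(v-w)\big),\tag{A1}\\
(a-b)\cdot(v-w)&\ge K^{-1}(1+|v|+|w|)^{p-2}|v-w|^2.\tag{A2}
\end{align}
The flux need not be continuous, single-valued or a subdifferential.

We prove that there is a positive definite matrix $\bar a$ such that the solutions of $(\mathrm E_A^\eps)$ converge to those of
\[
(\mathrm{SHE})\qquad dX=\div(\bar a\nabla X)\,dt+dW,
\]
with the same $W$. The invariant measures converge as well. Both statements allow $A$, and in particular $p$, to vary together with $\eps$.

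For a fixed Hilbert--Schmidt noise, Ciotir and T\"olle \cite{CT} studied the continuity in $p$ of solutions and invariant measures. Ergodicity in that setting is treated in \cite{LT,GT1,GT2}; see \cite{BT} for a recent survey. The energy estimates of that theory involve the Hilbert--Schmidt norm of the noise, which diverges in our limit.

Gaussian limits are known for lattice gradient models, which have an explicit Gibbs measure. See \cite{NS,GOS} for uniformly convex potentials and \cite{AW} for the Gibbs measure of the continuous solid-on-solid model. For continuum equations with strongly monotone Lipschitz flux, Cardaliaguet, Dirr and Souganidis \cite{CDS} proved a law of large numbers. We follow Naddaf and Spencer \cite{NS} in reducing Gaussianity to the homogenization of a linearized equation, and \cite{CDS,AD} in working with the dynamics.

The linearized equation has the coefficient $DA$. For $(\mathrm{PL}^\eps_p)$ this coefficient is infinite at the critical points of the solution, and for a discontinuous flux it is a measure. Thus the moment conditions used in the homogenization of time-dependent degenerate equations \cite{ACDS,BR} are not available. We replace them by Proposition \ref{loc}, which says that the noise makes the linearized flow almost local in space, however singular $A$ may be. Its proof combines the comparison principle with an average over shifts of the noise, in the spirit of Wegner's estimate \cite{We}.

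\subsection*{Organization of the paper}
Section \ref{sol} contains the convergence of solutions, and Section \ref{inv} that of invariant measures. Section \ref{one} applies both results to the $1$-Laplacian with viscosity; the case without viscosity is left open. The Appendix deals with well-posedness and with the approximation of fluxes.

\section{Convergence of solutions}\label{sol}

Solutions are understood as in Lemma \ref{wp}. Let $\mathfrak d(A,A')$ be the least $\omega\ge0$ such that
\[
(a-b)\cdot(v-w)\ge-\omega(1+|v|^4+|w|^4)\quad\text{for all }a\in A(v),\ b\in A'(w).
\]
We write $A_n\to A$ if (A1) and (A2) hold with common $K,p$ and $\mathfrak d(A_n,A)\to0$. This covers constant sequences. It also covers $A_n(v)=|v|^{p_n-2}v$ when $p_n$ converges in $(1,2]$.

\begin{thm}\label{main}
Let $A$ satisfy \textup{(A1)} and \textup{(A2)}. There is a symmetric positive definite matrix $\bar a=\bar a(A,\rho)$ with the following property. Let $\eps_n\to0$, $A_n\to A$ and $x_0\in L^2(\T)$. Let $X_n$ and $X$ solve $(\mathrm E_{A_n}^{\eps_n})$ and \textup{(SHE)} with initial value $x_0$. Then
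\[
\lim_n\E\|X_n(t)-X(t)\|_{H^{-\gamma}}^2=0\qquad\text{for all }t\ge0,\ \gamma>d/2 .
\]
\end{thm}

\begin{cor}
If $A_n\to A$, then $\bar a(A_n,\rho)\to\bar a(A,\rho)$. In particular, the matrix associated with $(\mathrm{PL}^\eps_p)$ is continuous in $p\in(1,2]$.
\end{cor}
\begin{proof}
Let $x_0$ be a Fourier mode. Choose $\eps_n\le1/n$ so small that $X_n(1)$ is within $1/n$ of the solution of (SHE) with matrix $\bar a(A_n,\rho)$. Apply the theorem to this sequence and compare expectations.
\end{proof}

The rest of this section proves the theorem. Call a flux \emph{regular} if it is smooth and its derivative is bounded and uniformly positive definite. By Lemma \ref{wp} we may assume that every $A_n$ is regular. No constant below depends on the bounds that express regularity, or on $\eps$.

\subsection{Microscopic variables}
Let $A$ be regular, $L=1/\eps\ge10$ and $\T_L=L\T$. The function $u(t,x)=\eps^{d/2-1}X(\eps^2t,\eps x)$ solves
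\begin{equation}\label{micro}
du=\div z\,dt+\rho*dW,\qquad z=A(\nabla u),
\end{equation}
where $W$ now denotes the rescaled cylindrical process on $L^2(\T_L)$.

We identify $\T_L$ with $[-L/2,L/2)^d$ and write $|x-y|$ for the distance on the torus. Further, $B_R$ is the ball about $0$, $\ip\cdot\cdot$ is the spatial pairing, $\|\cdot\|_s$ is the norm of $L^s(\Omega)$, and $P_R=e^{R^2\Delta}$.

Random fields are \emph{stationary} if their joint law with $(u,W)$ is invariant under spatial translations. This can always be arranged by translating all fields, including test functions, by an independent uniform point of $\T_L$, which is added to $\F_0$. We assume that $u$ is stationary. Under expectations we omit the spatial argument of stationary fields.

Put $a=DA(\nabla u)$ and $m=(1+|\nabla u|)^{2-p}$. By (A2),
\begin{equation}\label{ell}
av\cdot v\ge c|v|^2/m .
\end{equation}
Let $J_{r,t}$ be the propagator of $\partial_tZ=\div(a\nabla Z)$. Its kernel $J_{r,t}(x,y)$ is a probability density in each variable. The Malliavin derivative of $u$ is $D_{r,y}u(t)=J_{r,t}\rho_y$, where $\rho_y=\rho(\cdot-y)$. For $t\ge1$ we set
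\[
\J_tg=\int_0^1J_{r,t}(\rho*g)\,dr,\qquad F_t=\int_0^t\rho*z\,dr .
\]
Finally, $\Theta_M$ is defined by $\Theta_M(0)=\Theta_M'(0)=0$ and $\Theta_M''=M^{-1}\one_{[-M,M]}$. Thus $|\Theta_M'|\le1$, and $\Theta_M\ge M/2$ outside $[-M,M]$.

\subsection{Locality}\label{locsec}
This subsection uses only monotonicity and (A1). Constants may depend on a horizon $t_*\ge1$ and on the exponents that occur. Primes mark the objects belonging to a second solution $u'$.

\begin{lem}\label{energy}
Let $u'(r)=u(r)$, and let $u'$ solve \eqref{micro} with another cylindrical $\{\F_t\}$-Wiener process, or without noise. Then
\[
\E\Big[\int_r^{r+\tau}\!\!\int_{B_2}|z-z'|^2\,\Big|\,\F_r\Big]\le C\tau\qquad\text{for }\tau\le t_* .
\]
\end{lem}
\begin{proof}
Apply It\^o's formula to $\int e^{-|x|}w^2$, where $w=u-u'$. By (A1) we have $2|w||z-z'|\le Kw^2+1+(z-z')\cdot\nabla w$. Gr\"onwall's lemma therefore bounds the conditional mean of $\iint e^{-|x|}(z-z')\cdot\nabla w$ by $C\tau$. Now use (A1) again.
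\end{proof}

Define
\[
\pi(r,t;R)=\E\int_{|y|>R}J_{r,t}(0,y)\,dy=\E\int_{|x|>R}J_{r,t}(x,0)\,dx .
\]
Stationarity and the Chapman--Kolmogorov equation give
\begin{equation}\label{sub}
\pi(r,t;R+R')\le\pi(r,r';R)+\pi(r',t;R'),\qquad r\le r'\le t.
\end{equation}

\begin{prop}\label{loc}
For every $N$ we have $\fint_0^t\pi(r,t;R)\,dr\le CR^{-N}$ for all $R\ge1$ and $0<t\le t_*$.
\end{prop}
\begin{proof}
Let $G_t(x,y)=\fint_0^t(J_{r,t}\rho_y)(x)\,dr$, which is again a probability density in each variable. Let $\kappa(\tau,\ell)$ be the supremum of $\E\int_{|y|>\ell}G_t(0,y)\,dy$ over $t\le\tau$ and over all stationary initial data.

\textbf{Step I.} We claim that, for $\tau\le1\le\ell$ and $n\in\mathbb N$,
\begin{equation}\label{rec}
\kappa(\tau,5n\ell)\le C(n\ell)^{2d+2}\big(\sqrt\tau\,\kappa(\tau,\ell)+e^{-n/8}\big).
\end{equation}
Fix $t\le\tau$. A superscript $f$ indicates that $W(r)$ is replaced by $W(r)+rf$ for $r\le t$. If $t\|f\|_{L^2}^2\le1/n$, then every functional $H$ with values in $[0,1]$ satisfies
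\begin{equation}\label{cm}
\E H^f\le e\,\E H+e^{-n/8},\qquad \E H\le e\,\E H^f+e^{-n/8}.
\end{equation}
To see this, split according to whether the Cameron--Martin density, respectively its inverse, exceeds $e$.

For $0\le i\le n$ put
\[
r_i=1+3i\ell,\qquad R=r_n,\qquad \delta=\big(nt(2R)^d\big)^{-1/2},\qquad f_i=2^{-i}\delta\one_{B_{r_i}},
\]
and let $u_i=u^{f_i}$. Differentiating along the shift gives
\[
u_i(r,x)-u(r,x)=2^{-i}\delta r\,U_i(r,x),\qquad U_i(r,x)=\int_0^1\!\!\int_{B_{r_i}}G_r^{\theta f_i}(x,y)\,dy\,d\theta\in[0,1].
\]
Let $\kappa'=e\,\kappa(\tau,\ell)+e^{-n/8}$. On the annulus $S_i=\{r_i+\ell<|x|<r_i+2\ell\}$, \eqref{cm} yields $\E U_i\le\kappa'$ and $\E(1-U_{i+1})\le\kappa'$. Hence
\[
w:=u_i-u_{i+1}=2^{-i}\delta r\,(U_i-U_{i+1}/2)
\]
satisfies $w\le1$ everywhere, and $\P(w>0)\le3\kappa'$ at each point of $S_i$.

We have $w(0)=0$, and $\partial_rw\le\div q$ outside $B_{r_i+1}$, where $q=z_i-z_{i+1}$. Let $\chi$ be the radial function that rises linearly from $0$ to $1$ across $S_i$. Let $V$ be the measure of $\{w>0\}\cap([0,t]\times S_i)$, and set
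\[
I_1=\iint_{\{w>0\}}\chi^2q\cdot\nabla w,\qquad I_2=\iint_{\{w>0\}}\chi|\nabla\chi||q| .
\]
Testing with $\chi^2w_+$ gives $I_1\le2I_2$, while (A1) gives $I_2\le C(V+\sqrt{VI_1})$. Thus $I_2\le CV$. Testing with approximations of $\chi^2\one_{\{w>0\}}$ now gives
\[
\E\int\chi^2w_+(t)\le2\E I_2\le CtR^d\kappa' .
\]
Sum over $i<n$, and note that $\int(u_n-u)(t)\le C2^{-n}\delta tR^d$. After division by $\delta t$ we obtain
\[
\E\int_{|x|>R}U_0(t,x)\,dx\le CnR^d\kappa'/\delta+C2^{-n}R^d .
\]
By the second inequality in \eqref{cm}, the left side is at least
\[
c\Big(\E\int_{|x|>R+1}G_t(x,0)\,dx-e^{-n/8}\Big).
\]
Since $R+1\le5n\ell$, this proves \eqref{rec}.

\textbf{Step II.} Take $\tau\le1/2$ and $n=\lceil\log^2\tau\rceil$. Starting from $\kappa\le1$, induction gives $\kappa(\tau,(5n)^j)\le C_j\tau^{j/4}$ for every $j$. Hence $\kappa_\tau:=\kappa(\tau,1/\tau)\le C_N\tau^N$ for every $N$. With $\ell=1+1/\tau$, this means that
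\[
\fint_{t'-\tau'}^{t'}\pi(r,t';\ell)\,dr\le\kappa_\tau\qquad\text{whenever }\tau'\le\tau\wedge t'.
\]
This settles the case $t\le\tau$. Otherwise put $t_1=t$. As long as $t_j>\tau$, choose $t_{j+1}\in[t_j-\tau,t_j-\tau/2]$ with $\pi(t_{j+1},t_j;\ell)\le2\kappa_\tau$. There are at most $2t/\tau$ steps, so \eqref{sub} gives
\[
\fint_0^t\pi(r,t;3t_*\ell/\tau)\,dr\le C\kappa_\tau/\tau .
\]
It remains to take $\tau$ of order $R^{-1/2}$.
\end{proof}

The next lemma shows that nearby solutions have nearby averaged fluxes, although $A$ has no uniform modulus of continuity. It is a local form of Minty's argument.

\begin{lem}\label{flux}
Let $1\le t\le t_*$. Let $u'$ solve \eqref{micro} on $[0,t]$ with a noise that agrees with $W$ on $B_2$, and suppose that $\E\int_0^t\int_{B_1}|z-z'|^2\le C_0$. Then
\[
\|F_t(0)-F_t'(0)\|_1\le C(C_0)\,\eta^{1/64},\qquad\eta:=\E\int_0^t\!\!\int_{B_1}|u-u'-\ip{u-u'}\rho| .
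\]
\end{lem}
\begin{proof}
It suffices to prove the bound $C\tau^{1/32}$ whenever $\eta\le\tau^2\le1/4$. Put $\delta=\tau^{3/4}$ and $M=\tau^{13/16}$. Fix a unit vector $\mathbf e$ and let $g=\rho*((\mathbf e\cdot x)\one_{B_3})$, so that $\nabla g=\mathbf e$ on $B_2$. On a window $I=[r,r+\tau]\subset[0,t]$, let $\theta$ be the affine function of time that rises from $0$ to $1$. Put
\[
Q[z]=\fint_I\theta\,\ip{z\cdot\mathbf e}\rho .
\]
Let $u^\pm$ start from $u(r)$ and solve \eqref{micro} on $I$ with the additional force $\pm\delta g/\tau$.

This force is a shift of the noise of Cameron--Martin norm $C\tau^{1/4}$. By Lemma \ref{energy}, the variance of $Q[z]$ given $\F_r$ is bounded. Hence
\begin{equation}\label{qpm}
\E\big(Q[z^+]-Q[z^-]\big)\le C\tau^{1/4}.
\end{equation}
The function $v=u^+-u-\delta\theta g$ solves $\partial_tv=\div(z^+-z)$. Testing with $v$ and using (A1), we get
\[
\sup_I\|v\|_{L^2}^2\le C\delta\tau,\qquad\int_I\int_{B_1}|z^+-z|^2\le C\tau .
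\]
Let $w=v+u-u'-\ip{u(r)-u'(r)}\rho$. On $B_1$ we have $\partial_tw=\div(z^+-z')$ and $\nabla w=\nabla(u^+-u')-\delta\theta\mathbf e$. Test with $\rho\,\Theta_M'(w)$ and use monotonicity. This gives
\begin{multline*}
Q[z']-Q[z^+]\le\frac M{\delta\tau}\ip{|w(r)|}\rho+\frac M\delta\fint_I\ip{|z^+-z'|}{|\nabla\rho|}\\
+\fint_I\ip{\one_{\{|w|>M\}}|z^+-z'|}\rho .
\end{multline*}
Take expectations and integrate over $r\in[0,t-\tau]$. The time derivative of $\ip{u-u'}\rho$ is $-\ip{z-z'}{\nabla\rho}$, so
\[
\int dr\,\E\fint_I\int_{B_1}|w|\le C(\sqrt{\delta\tau}+\eta+\tau)\le C\tau^{1/16}M.
\]
By the Markov and Cauchy--Schwarz inequalities, it follows that
\[
\int\E(Q[z']-Q[z^+])_+\,dr\le C\tau^{1/32}.
\]
The same bound holds for $(Q[z^-]-Q[z'])_+$, and both bounds hold with $z$ in place of $z'$. Together with \eqref{qpm} they give $\int\E|Q[z]-Q[z']|\,dr\le C\tau^{1/32}$. Finally, $2\int Q[z-z']\,dr$ differs from $(F_t-F_t')(0)\cdot\mathbf e$ by end terms whose mean absolute value is at most $C\sqrt\tau$.
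\end{proof}

Define an $\F_0$-measurable, $\R^d$-valued kernel $\Gamma_t$ by
\[
\int\Gamma_t(x,y)g(y)\,dy=\E\big[F_t(x)\ip{W(1)-W(0)}g\,\big|\,\F_0\big].
\]
The flux does not depend on the constant mode of $W$, so $\int\Gamma_t(x,y)\,dy=0$. Let $g$ and $\phi=\rho*\phi_0$ be $\F_0$-measurable. Equation \eqref{micro} and Gaussian integration by parts give
\begin{equation}\label{resp}
\E\big[\ip{\J_tg-\rho*g}\phi\,\big|\,\F_0\big]=-\iint\nabla\phi_0(x)\cdot\Gamma_t(x,y)\big(g(y)-g(x)\big)\,dy\,dx .
\end{equation}

\begin{lem}\label{gam}
Let $\gamma_R=\|\Gamma_t(0,\cdot)\|_{L^2(|y|>R)}$, where $1\le t\le t_*$. Then $\|\gamma_R\|_q\le C(1+R)^{-N}$ for all finite $q$ and $N$.
\end{lem}
\begin{proof}
Lemma \ref{energy} gives $\gamma_0\le C$ almost surely. For $R\ge4$, obtain $u'$ by resampling the noise outside $B_R$. The Gaussian Poincar\'e inequality and Proposition \ref{loc} give, for $x\in B_2$ and $r\le t_*$,
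\begin{equation}\label{resample}
\E|u-u'|^2(r,x)\le C\int_0^r\pi(r',r;R-3)\,dr'\le CR^{-N}.
\end{equation}
By Lemmas \ref{energy} and \ref{flux}, $H=|F_t(0)-F'_t(0)|$ has mean $O(R^{-N})$ for every $N$, and $\E[H^2|\F_0]\le C$. Given $\F_0$, the variable $F_t'(0)$ is independent of the original noise outside $B_R$. Therefore
\[
\gamma_R\le C\,\E[H^{3/2}|\F_0]^{2/3}\le C\,\E[H|\F_0]^{1/3}.
\]
Interpolation with $\gamma_R\le C$ finishes the proof.
\end{proof}

From now on we use a \emph{random time origin}. That is, we shift time by an independent variable $t_0$, uniform on an interval of length at least $1$, and add $t_0$ to $\F_0$. Average \eqref{sub} over $r'\in[r,t]$, and apply Fubini's theorem and Proposition \ref{loc}. This gives $\pi(r,t;R)\le CR^{-N}$ for \emph{each} pair $0\le r\le t\le r+t_*$. Consequently, for all finite $q$ and $N$,
\begin{equation}\label{mom}
\Big\|\int\big(J_{r,t}(0,y)+J_{r,t}(y,0)\big)|y|^N\,dy\Big\|_q\le C .
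\end{equation}

For a random field $f$ put $[f]_s=\sup_{|x-y|\le1}\|f(x)-f(y)\|_s$. The oscillation of $\rho*f$ on a ball of radius $R\ge1$ has $L^s(\Omega)$-norm at most $CR^{d+1}[f]_s$. If $f$ is stationary, we write $f=\rho*f+(f-\rho*f)$, apply \eqref{mom} to the first part and contractivity to the second, and obtain
\begin{equation}\label{near}
\|J_{r,t}f-f\|_s+\|J_{r,t}^*f-f\|_s\le C[f]_{s_1},\qquad1\le s<s_1 .
\end{equation}

The following estimate takes the place of an upper bound for $a$.

\begin{lem}\label{upper}
Let $s>1$. Let $f(r)$, $0\le r\le1$, be random fields such that $f(0)$ is $\F_0$-measurable and $\|f(r,x)-f(0,y)\|_s\le b$ whenever $|x-y|\le1$. Let $\phi=\rho*\phi_0$, where $\phi_0$ is $\F_0$-measurable and $|\nabla\phi_0|\le\one_{B_R}$, $R\ge1$. Then
\[
\Big|\E\int_0^1\ip{f(r)}{J^*_{r,1}\phi-\phi}\,dr\Big|\le CbR^d .
\]
\end{lem}
\begin{proof}
With $g=\rho*f(0)$, the integral equals
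\[
\int_0^1\ip{f(r)-\rho*g}{J_{r,1}^*\phi-\phi}\,dr+\ip{\J_1g-\rho*g}\phi .
\]
We have $\|(f(r)-\rho*g)(x)\|_s\le Cb$. By \eqref{mom},
\[
\|(J^*_{r,1}\phi-\phi)(x)\|_q\le C(1+\operatorname{dist}(x,B_R))^{-d-1}
\]
for every finite $q$. H\"older's inequality thus bounds the first term. For the second term use \eqref{resp}, divide the $y$-integral into unit annuli about $x$, and combine Lemma \ref{gam} with the oscillation bound for $g$.
\end{proof}

\subsection{Local equilibrium}
We return to the sequences $\eps_n\to0$ and $A_n\to A$, and mostly suppress $n$. Two kinds of initial data are allowed:
\begin{enumerate}
\item[(i)] $X_n(0)=x_0\in L^2(\T)$;
\item[(ii)] the solution starts from zero and has already run for an independent time, uniform on $[0,T_n]$, where $T_n\to\infty$. The filtration is shifted accordingly.
\end{enumerate}
Fix $T>0$ and take $t_0$ uniform on $[L,TL^2]$. It\^o's formula for $u^2$, together with (A1) and (A2), gives for large $n$
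\begin{equation}\label{en}
\E|\nabla u(t)|^p+\E|z(t)|^2\le C,\qquad|t|\le L,
\end{equation}
with $C$ independent of $T$ and of the data. For a solution started from zero, the same bound holds on average over every initial time interval.

\begin{lem}\label{slope}
In unshifted time,
\[
\lim_{R\to\infty}\limsup_n\fint_0^{TL^2}\|P_R\nabla u(t)\|_1\,dt=0.
\]
\end{lem}
\begin{proof}
We prove this for the solution started from zero, uniformly in the averaging interval $[0,T']$. That covers (ii). It also covers (i): if $u^0$ starts from zero, the time average of $\E(z-z^0)\cdot\nabla(u-u^0)$ is $O(\eps^d)$, so that of $\|\nabla(u-u^0)\|_1$ tends to zero by (A2).

Let $Z=J_{r,t}\rho$, $\mathcal N(r,t)=\E\int Z^2$ and $\D(r,t)=\E\int a\nabla Z\cdot\nabla Z$. Then $\partial_t\mathcal N=-2\D$. We have $0\le Z\le C$, and stationarity gives $\E\int Z(x)m(t,x+y)\,dx=\E m(t)$ for every $y$. Write $Z^2=ZP_\ell Z+Z(Z-P_\ell Z)$ and use \eqref{ell}. For $1\le\ell\le L$ this gives the Nash type inequality
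\[
\mathcal N\le C\ell^{-d}+C\ell\,(\D\,\E m(t))^{1/2}.
\]
Take $\ell=R^{1/4}$, average over $t\in[r,r+R]$, and then integrate in $r$. We find
\[
\frac1{T'}\int_0^{(T'-R)_+}\mathcal N(r,r+R)\,dr\le CR^{-1/4}.
\]
Let $H(t)$ be $\nabla u(t,0)$ multiplied by a smooth cutoff which is $1$ for $|\nabla u|\le\Lambda$ and $0$ for $|\nabla u|\ge2\Lambda$, where $\Lambda\ge1$. The Clark--Ocone formula, stationarity and \eqref{ell} give
\[
\operatorname{Var}\E[H(t)|\F_{(t-R)_+}]\le C\Lambda\int_0^{(t-R)_+}\D(r,t)\,dr .
\]
The time average of the right side is at most $C\Lambda R^{-1/4}$. Since $\E\nabla u=0$, the time average of $\|\E[\nabla u(t)|\F_{(t-R)_+}]\|_1$ is at most $C\Lambda^{1-p}+C\Lambda^{1/2}R^{-1/8}$.

On the other hand, $J^*$ is an $L^2$-contraction, and the gradient of the kernel of $P_R$ has $L^2$-norm at most $C/R$. So the variance of $P_R\nabla u(t)$ given $\F_{(t-R)_+}$ is at most $C/R$. Take $\Lambda=R^{1/8}$.
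\end{proof}

Define the stationary fields
\[
\alpha_t(x)=\int\Gamma_t(x,x+y)\otimes y\,dy,\qquad\sigma_t(x)=\big(\J_t|\cdot-x|^2\big)(x).
\]
By Lemma \ref{gam} and \eqref{mom}, they are bounded in every $L^q(\Omega)$, $q<\infty$, locally uniformly in $t$. A sequence of stationary fields $H=H_n$ is called \emph{self-averaging} if
\[
\lim_{R\to\infty}\limsup_n\|P_RH-\E H\|_1=0 .
\]

\begin{lem}\label{equil}
Let $t\ge1$ and $0<q<p$. The fields $\alpha_t$, $\E[\sigma_t|\F_0]$ and $\int_0^t(1+|\nabla u|)^q\,dr$ are self-averaging. The symmetric part of $\E\alpha_t$ converges to a matrix $\beta(t)$ which depends only on $A$, $\rho$ and $t$. Moreover, $|\beta(t)|\le C(1+\liminf_n\E\sigma_t)$.
\end{lem}
\begin{proof}
\textbf{Step I.} Let $S'$ be independent and uniform on $[0,S]$. Let $u'$ start from zero at time $-S'$, with the same noise as $u$. We show that
\begin{equation}\label{restart}
\lim_{S\to\infty}\limsup_n\sup_{0\le r\le t}\|\nabla u(r)-\nabla u'(r)\|_1=0 .
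\end{equation}
By comparison of densities, it suffices to start $u'$ at a uniform time in $[0,TL^2]$, and to average over the following $2S$ units of time. In this step we call that starting time $0$.

Put $w=u-u'-(P_{\sqrt R}u)(0,0)$. By Lemma \ref{slope},
\[
\limsup_n\E\fint_{B_{3R}}|w(0)|\le\eta(R)R,\qquad\text{where }\eta(R)\to0\text{ as }R\to\infty.
\]
We may assume that $\eta$ is positive and decreasing. Choose $R$ so that $\theta:=2S/R^2$ equals $\eta(\sqrt S)$. Then $\theta\to0$, and $\eta(R)\le\theta$ for large $S$.

Let $\chi=\rho*\chi_0$, where $\one_{B_R}\le\chi_0\le\one_{B_{2R}}$ and $|\nabla\chi_0|\le1/R$. Put $M=\sqrt\theta R$. Testing with $\chi\Theta_M'(w)$ and using the energy bounds gives, for large $n$,
\[
\sup_{r\le2S}\E\ip{\Theta_M(w(r))}\chi+\frac1M\E\int_0^{2S}\!\!\int_{\{|w|\le M\}}\chi\,(z-z')\cdot\nabla w\le C\theta R^{d+1}.
\]
So the averages of $\P(|w|>M)$ and of $\E\one_{\{|w|\le M\}}(z-z')\cdot\nabla w$ over $[0,2S]\times B_{R/2}$ are at most $C\sqrt\theta$. By (A2), $\nabla w$ tends to zero in measure. It is stationary and bounded in $L^p$, so \eqref{restart} follows.

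Lemma \ref{flux} now shows that $F_t-F_t'$ tends to zero in the same sense. So does $U-U'$, where $U=u(t)-\rho*\rho*u(0)$, because
\[
U-U'=(u-u')(t)-\rho*\rho*(u-u')(t)+\div\rho*(F_t-F_t').
\]

\textbf{Step II.} In the definitions of $\alpha_t$ and $\sigma_t$ we may cut off the polynomial at a large fixed radius. The error is uniformly small, by Lemma \ref{gam} and \eqref{mom}. Then $\alpha_t$ and $\E[\sigma_t|\F_0]$ are conditional expectations of fields
\begin{equation}\label{fields}
F_t(x)\ip{W(1)-W(0)}{f(\cdot-x)},\qquad U(x)\ip{W(1)-W(0)}{f(\cdot-x)},
\end{equation}
with $f$ bounded and compactly supported. These fields and $\int_0^t(1+|\nabla u|)^q\,dr$ are bounded in some $L^s(\Omega)$, $s>1$. By Step I, each such field $H$ is $L^1$-close to its primed version $H'$ when $S$ is large.

Fix $S$, and obtain $u''$ from $u'$ by resampling the noise outside $B_R$ at all times. By \eqref{resample}, $u'-u''$ is small on $B_2$ for large $R$, uniformly in $n$. Test the equation for $u'-u''$ with a cutoff times $u'-u''$, and use Lemma \ref{energy} and (A2). This shows that $\E\int_0^t\int_{B_1}|\nabla(u'-u'')|$ is small. Also $F_t'(0)-F_t''(0)$ is small, by Lemma \ref{flux}.

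Thus, given $S'$, the field $H'$ is uniformly approximated in $L^1$ by bounded stationary fields with finite range of dependence. Its large-scale averages are therefore close to $\E[H'|S']$. Since $H$ is independent of $S'$, Jensen's inequality shows that $H$ is self-averaging. Conditional expectation preserves this property.

\textbf{Step III.} The mean of the second field in \eqref{fields} is $\E(\J_tf)(0)$. By Lemma \ref{flat}, the mean of its primed version converges as $n\to\infty$, to a limit that does not depend on the data, on $T$, or on the sequences. Letting $S\to\infty$, we get the same conclusion for $\E(\J_tf)(0)$. By \eqref{mom} it extends to polynomials $f$.

Now take $g=\phi=L\cos(k\cdot x/L)$, $k\in2\pi\mathbb Z^d$, in \eqref{resp}. Take expectations, divide by $L^d$ and expand in $1/L$. With $f(y)=(k\cdot y)^2$ we obtain
\[
2k\cdot(\E\alpha_t)k=\E(\J_tf)(0)-\ip\rho f+o(1).
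\]
This proves the assertions about $\beta$.
\end{proof}

\subsection{The linearized equation}

\begin{prop}\label{hom}
There is a symmetric matrix $\bar a=\bar a(A,\rho)$ such that the following holds for data \textup{(i)} and \textup{(ii)}. Let $Z_n$ and $h_n$ be adapted, with $|Z_n(0)|\le1$, $|h_n|\le1$ and
\[
\partial_tZ_n=\div\big(DA_n(\eps_n^{d/2}\nabla X_n)\nabla Z_n\big)+h_n\quad\text{on }\T.
\]
Let $\phi$ be $\cos(k\cdot x)$ or $\sin(k\cdot x)$, where $k\in2\pi\mathbb Z^d\setminus\{0\}$. Put $\lambda=k\cdot\bar ak$ and $y_n(t)=\E\ip{Z_n(t)}\phi$. Then, for every $T>0$,
\begin{equation}\label{ode}
y_n(T)-y_n(\eps_n^2)+\lambda\int_0^Ty_n\,dt-\int_0^T\E\ip{h_n}\phi\,dt\longrightarrow0 .
\end{equation}
\end{prop}
\begin{proof}
In microscopic variables put $Z(t,x)=LZ_n(t/L^2,x/L)$ and $\psi=L\phi(\cdot/L)$. Then $Z$ solves
\begin{equation}\label{lin}
\partial_tV=\div(a\nabla V)+h/L,\qquad|h|\le1 .
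\end{equation}
The energy inequality for $Z_n$, \eqref{ell} and H\"older's inequality bound $\nabla Z_n$ in $L^p(\Omega\times(0,2T)\times\T)$. For a function $f$ of time we write
\[
\hat f(t)=2\int_0^1rf(t+r)\,dr,\qquad\text{so that}\qquad\hat f'(t)=2\Big(f(t+1)-\int_t^{t+1}f\Big).
\]

\textbf{Step I: time regularity.} Let $V$ be any stationary adapted solution of \eqref{lin}, and let $s>1$. Apply Lemma \ref{upper} to $f(r)=V(t+r)$, with $R$ of order $L$ and an exponent in $(1,s)$. Its hypothesis follows from \eqref{near}. By Duhamel's formula,
\begin{equation}\label{star}
\frac d{dt}\E[\hat V(t)\psi]=\E[\hat h(t)\psi/L]+O\big([V(t)]_s+1/L\big).
\end{equation}
This holds for every choice of the interval for $t_0$.

Take the interval $[t_1L^2,t_2L^2]$ and $V=Z$. With $\tilde y_n(t)=2\int_0^1ry_n(t+\eps^2r)\,dr$, the left side of \eqref{star} is
\[
\frac{\tilde y_n(t_2+\eps^2t)-\tilde y_n(t_1+\eps^2t)}{t_2-t_1}.
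\]
At $t=0$ the right side is $O((t_2-t_1)^{-1/p})$. Proposition \ref{loc} gives $|\tilde y_n(t)-y_n(t+\eps^2)|\le C\eps$. Hence
\begin{equation}\label{holder}
|y_n(t)-y_n(t')|\le C(|t-t'|+\eps)^{1-1/p},\qquad t,t'\in[\eps^2,2T].
\end{equation}
From here on $t_0$ is uniform on $[L,TL^2]$. In particular, $\|\nabla Z(t)\|_p\le C$ for $0\le t\le L$.

\textbf{Step II: reference solutions.} Let $\psi_1,\dots,\psi_{2d}$ be the functions $\frac L{2\pi}\cos\frac{2\pi x_i}L$ and $\frac L{2\pi}\sin\frac{2\pi x_i}L$, translated with the other fields. Then $\sum_j\nabla\psi_j\otimes\nabla\psi_j$ is the identity, and $\sum_j\psi_j(x)(\psi_j(x)-\psi_j(y))$ is comparable to $|x-y|^2$. Put $Y_j(t)=\J_t\psi_j$ and $\D=\sum_ja\nabla Y_j\cdot\nabla Y_j$. In the identity
\[
J_{r,t}(f^2)-(J_{r,t}f)^2=2\int_r^tJ_{r',t}\big(a\nabla J_{r,r'}f\cdot\nabla J_{r,r'}f\big)\,dr'
\]
take the $1$-Lipschitz function $f=\rho*\psi_j$. The left side is a variance, so it is at most $\int J_{r,t}(x,y)|x-y|^2dy$. Averaging over $r\in[0,1]$ and using Jensen's inequality, we get
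\begin{equation}\label{var}
\int_1^tJ_{r,t}\D(r)\,dr\le C(1+\sigma_t).
\end{equation}
Now $\E\sigma_t$ is comparable to $\sum_j\E[(\psi_j-Y_j(t))\psi_j]$. Also $\|\nabla Y_j\|_p^2\le C\E\D$ by \eqref{ell} and \eqref{en}. So \eqref{star} and \eqref{var} give
\[
\E\hat\sigma_t\le C+C\sum_j\int_1^t\|\nabla Y_j\|_p\,dr\le C+C\big(t(1+\E\hat\sigma_t)\big)^{1/2}.
\]
Therefore, with $C$ independent of $t\in[1,L-1]$,
\begin{equation}\label{Y}
\E\hat\sigma_t\le Ct,\qquad\int_1^t\|\nabla Y_j\|_p^2\,dr\le Ct .
\end{equation}
By Lemma \ref{equil}, $\hat\beta(S)/S$ is bounded. We fix a sequence $S\to\infty$ along which it converges, and call the limit $\bar a$. This choice involves only $A$ and $\rho$.

\textbf{Step III: $Z(0)$ is almost affine on large balls.} It suffices to prove \eqref{ode} along a subsequence of any given subsequence. Let $\Psi(v)=\sqrt{1+|v|^2}$. We may thus assume that $\E\Psi(P_\ell\nabla Z(0))$ converges whenever $\ell^2\in\mathbb N$. The limits decrease in $\ell$, so they form a Cauchy sequence.

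Let $g=P_{R'}Z(0)$, where $R'^2\in\mathbb N$. Below, $o(1)$ denotes a term that vanishes when first $n\to\infty$ and then $R'\to\infty$. A term is \emph{negligible} if it vanishes when $S\to\infty$ afterwards.

Put $f=P_\ell\nabla Z(0)$ and $Q=e^{(R'^2-\ell^2)\Delta/2}$, so that $\nabla g=Q^2f$. Write $Q(y)$ for the kernel of $Q$. By convexity and stationarity,
\begin{gather*}
\E\int Q(y)\frac{|f(y)-Qf(0)|^2}{(1+|f(y)|+|Qf(0)|)^3}\,dy\le C\big(\E\Psi(f)-\E\Psi(\nabla g)\big),\\
\|f-\nabla g\|_1\le2\E\int Q(y)|f(y)-Qf(0)|\,dy .
\end{gather*}
Since $f$ is bounded in $L^p$, it follows that $\|f-\nabla g\|_1\le\eta_1(\ell)+o(1)$, where $\eta_1(\ell)\to0$ as $\ell\to\infty$. Moreover, $\|Z(0)-P_\ell Z(0)\|_1\le C\ell$ and
\begin{equation}\label{slow}
\Big\|\sup_{B_1}|\nabla^2g|\Big\|_p\le C/R' .
\end{equation}
Choose $\ell$ of order $\sqrt R$. We obtain a decreasing function $\eta(R)\ge1/R$, tending to zero, such that
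\begin{equation}\label{affine}
\E\fint_{B_{3R}}\big|Z(0,x)-(P_\ell Z)(0,0)-\nabla g(0)\cdot x\big|\,dx\le\eta(R)R+o(1).
\end{equation}

Fix $1<s<s_1<p$. Let $\xi$ be the projection of $\nabla g$ onto the ball of radius $\Lambda_S$, where $\Lambda_S\ge S$ will be chosen in the final step. Put
\[
\xi_j=\xi\cdot\nabla\psi_j,\qquad\Xi=\nabla Z-\sum_j\xi_j\nabla Y_j .
\]
By \eqref{slow}, $[\xi_j]_q=o(1)$ for every finite $q$. The next two steps show that $\fint_1^S\|\Xi\|_s\,dt$ is negligible.

\textbf{Step IV: $\Xi$ is small in probability.} Choose $R$ so that $\theta:=S/R^2$ equals $\eta(\sqrt S)$. Let $M=\sqrt\theta R$, and let $\chi$ be the cutoff from the proof of Lemma \ref{equil}. Fix $\Lambda\le S$ and let $\Omega_0=\{|\nabla g(0)|\le\Lambda\}\in\F_0$. For $t\ge1$ the field
\[
w=Z-(P_\ell Z)(0,0)-\sum_j\xi_j(0)\big(Y_j-\psi_j(0)\big)
\]
solves \eqref{lin}. By \eqref{affine} and \eqref{near},
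\[
\E\one_{\Omega_0}\fint_{B_{3R}}|w(t)|\le C_\Lambda\theta R+o(1),\qquad1\le t\le2 .
\]
Let $f=\one_{\Omega_0}\Theta_M(w)$. Test the equation for $f$ with $J^*_{\cdot,t+1}\chi$ on $[t+r,t+1]$, and average over $r\in[0,1]$. Lemma \ref{upper}, together with \eqref{near} for $Z$ and for the $Y_j$, gives
\begin{multline*}
\frac d{dt}\E\ip{\hat f(t)}\chi+\frac2M\int_0^1r\,\E\one_{\Omega_0}\ip{(\one_{\{|w|\le M\}}a\nabla w\cdot\nabla w)(t+r)}{J^*_{t+r,t+1}\chi}\,dr\\
\le C_\Lambda R^{d-1}\Big(1+\sum_j\|\nabla Y_j(t)\|_p\Big).
\end{multline*}
Integrate over $[1,S]$. By \eqref{Y}, the initial term and the integrated right side are at most $C_\Lambda\theta R^{d+1}+o(1)$. The dissipation at a time $t\in[2,S]$ carries the weight $2\int_0^1rJ^*_{t,t+1-r}\chi\,dr$. By \eqref{mom}, at each point of $B_{R/2}$ this weight exceeds $1/2$ with probability at least $1-C/R$.

Consider the normalized measure on $\Omega\times[1,S]\times B_{R/2}$. Outside a set of measure
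\[
C/\Lambda+C_\Lambda\sqrt\theta+C/R+C/S+o(1),
\]
the integral of $a\nabla w\cdot\nabla w$ is thus at most $C_\Lambda\sqrt\theta+o(1)$. Also, $\nabla w-\Xi=o(1)$ in measure, and $\Xi$ is stationary. Use \eqref{ell} and \eqref{en}, and let $\Lambda\to\infty$ last. It follows that $\fint_1^S\P(|\Xi|>b)\,dt$ is negligible for every $b>0$.

\textbf{Step V: $\Xi$ is bounded in $L^{s_1}$.} The field $\zeta=|\xi|^{s_1}$ is bounded and $\F_0$-measurable. It satisfies $\E\zeta\le C$ and $[\zeta]_q=o(1)$ for finite $q$. If $H$ is self-averaging and bounded in some $L^q$ with $q>1$, then inserting $P_R$ and letting $R\to\infty$ last shows that
\begin{equation}\label{factor}
\E[\zeta H]=\E\zeta\,\E H+o(1).
\end{equation}
Let $\tilde\zeta(t)=2\int_0^1rJ^*_{t,S+r}\zeta\,dr$. By \eqref{near}, $\|\tilde\zeta-\zeta\|_q=o(1)$. Young's inequality gives
\[
|\nabla Y_j|^{s_1}\le C\D+(1+|\nabla u|)^{q_1},\qquad q_1=\frac{(2-p)s_1}{2-s_1}<p .
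\]
We replace $\zeta$ by $\tilde\zeta$, which \eqref{Y} permits, and then apply \eqref{var}. This yields
\[
\int_1^S\E\big[\zeta|\nabla Y_j|^{s_1}\big]\,dt\le C\,\E\Big[\zeta\Big(1+\hat\sigma_S+\int_0^S(1+|\nabla u|)^{q_1}dt\Big)\Big]+o(1).
\]
By Lemma \ref{equil}, \eqref{factor} and \eqref{Y}, the right side is at most $CS+o(1)$. Hence $\fint_1^S\E|\Xi|^{s_1}dt\le C+o(1)$, with $C$ independent of $S$ and $\Lambda_S$. Together with Step IV, this shows that $\fint_1^S\|\Xi\|_s\,dt$ is negligible.

\textbf{Final step.} Let $V(t)=Z(t)-\J_tg$ for $t\ge1$. Expand $g$ at the origin. By \eqref{slow} and \eqref{mom}, for $|x|\le1$ and $t\le S$ we have in $L^s(\Omega)$
\[
\J_tg(x)-\J_tg(0)=\sum_j(\nabla g\cdot\nabla\psi_j)(0)\big(Y_j(t,x)-Y_j(t,0)\big)+o(1).
\]
The increments of $Y_j$ have all moments bounded in terms of $S$. We can therefore choose $\Lambda_S$ so large that replacing $\nabla g$ by $\xi$ costs at most $1/S$. It follows that
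\[
\fint_1^S[V]_s\,dt\le\fint_1^S\|\Xi\|_s\,dt+1/S+o(1),
\]
which is negligible.

Average \eqref{star} for this $V$ over $[1,S]$. By \eqref{holder}, the contribution of $Z$ to the left side is $(y_n(T)-y_n(\eps^2))/T+o(1)$. The forcing term is $\fint_0^T\E\ip{h_n}\phi+o(1)$. For the contribution of $\J_tg$, we use \eqref{resp}, Lemma \ref{gam}, \eqref{slow} and the self-averaging of $\alpha_t$, as in \eqref{factor}:
\begin{align*}
\E\big[(\rho*g-\J_tg)\psi\big]&=\E[\nabla\psi\cdot\alpha_t\nabla g]+o(1)=\E[\nabla\psi\cdot(\E\alpha_t)\nabla g]+o(1)\\
&=k\cdot\beta(t)k\fint_0^Ty_n+o(1).
\end{align*}
The last equality is an integration by parts, in which the antisymmetric part of $\E\alpha_t$ drops out. Since $(\hat\beta(S)-\hat\beta(1))/(S-1)\to\bar a$, we obtain \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The error in \eqref{ode} is bounded locally uniformly in $T$. Dominated convergence therefore gives
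\begin{equation}\label{duh}
y_n(T)=e^{-\lambda T}y_n(\eps_n^2)+\int_0^Te^{-\lambda(T-t)}\E\ip{h_n(t)}\phi\,dt+o(1).
\end{equation}

\textbf{Step I: $\bar a$ is positive definite.} Take $X_n(0)=Z_n(0)=0$ and $h_n=\phi$. The mean dissipation of $Z_n$ up to time $T$ is at most $\int_0^Ty_n$, and $|k||y_n|\le\E\|\nabla Z_n\|_{L^1}$. By \eqref{ell} and the energy bound, $\fint_0^Ty_n\le C|k|^{-2}$, with $C$ independent of $T$ and $k$. On the other hand, $y_n(t)\to\frac12\int_0^te^{-\lambda r}dr$. Letting $T\to\infty$ gives $k\cdot\bar ak\ge c|k|^2$ for all $k\in2\pi\mathbb Z^d$, and hence for all $k\in\R^d$.

\textbf{Step II: fluctuations.} Let $J^n$ be the macroscopic propagator, and put $\phi_n(t)=\E[(J^n_{t,T})^*\phi|\F_t]$, so that $|\phi_n|\le1$. If $Z_n(0)=0$, then $y_n(T)=\E\int_0^T\ip{h_n}{\phi_n}\,dt$. In \eqref{duh}, choose $h_n(t)$ to be the sign of $\phi_n(t)-e^{-\lambda(T-t)}\phi$. This gives convergence in $L^1$, and by boundedness
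\begin{equation}\label{co}
\E\int_0^T\big\|\phi_n(t)-e^{-\lambda(T-t)}\phi\big\|_{L^2}^2\,dt\longrightarrow0 .
\end{equation}
Note that \eqref{co} holds for both kinds of data. For data (i), the Clark--Ocone formula reads
\[
\ip{X_n(T)}\phi-\E\ip{X_n(T)}\phi=\int_0^T\ip{\rho_{\eps_n}*\phi_n(t)}{dW(t)}.
\]
By \eqref{co}, this converges in $L^2(\Omega)$ to $\int_0^Te^{-\lambda(T-t)}\ip\phi{dW(t)}$.

\textbf{Step III: means.} By $L^2$-contractivity we may take $x_0$ smooth. Let $X_n^\theta$ start from $\theta x_0$, $0\le\theta\le1$. Let $y_n^\theta$ correspond to the linearization about $X_n^\theta$ with $Z_n(0)=x_0$ and $h_n=0$. Since $\E X_n^0=0$,
\[
\E\ip{X_n(t)}\phi=\E\ip{X^1_n(t)-X_n^0(t)}\phi=\int_0^1y_n^\theta(t)\,d\theta .
\]
By (A1), the corresponding fluxes satisfy $\int_0^t\|z^1-z^0\|_{L^2(\T)}^2\le C(t+\eps^d)$. So the displayed quantity equals $\ip{x_0}\phi+O(\eps)$ for $t\le\eps^{d+2}$. Moreover,
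\[
\fint_0^{\eps^d}\big|y_n^\theta(\eps^2)-y_n^\theta(\eps^2r)\big|\,dr\le CL^{-1/2}+CL^d\int_0^1\pi(r,1;\sqrt L)\,dr\longrightarrow0
\]
by Proposition \ref{loc}. Thus $\int_0^1y_n^\theta(\eps^2)\,d\theta\to\ip{x_0}\phi$, and \eqref{duh} gives $\E\ip{X_n(T)}\phi\to e^{-\lambda T}\ip{x_0}\phi$.

The constant modes of $X_n$ and $X$ coincide, so every Fourier coefficient converges in $L^2(\Omega)$. The second moments of these coefficients are at most $\|x_0\|_{L^2}^2+T$. Since $\gamma>d/2$, dominated convergence completes the proof.
\end{proof}

\section{Convergence of invariant measures}\label{inv}

The spatial mean of a solution is a Brownian motion. In this section we subtract it, and regard both equations as Markov processes on the space $L^2_0(\T)$ of functions with mean zero. The invariant measure of (SHE) is then the Gaussian free field
\[
\mu=\mathcal N\big(0,(-2\div\bar a\nabla)^{-1}\big).
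\]
Unique ergodicity for fixed $\eps$ follows by familiar arguments, cf.\ \cite{LT,GT2}. We include them for our class of fluxes.

\begin{prop}\label{erg}
For every $\eps>0$, $(\mathrm E_A^\eps)$ has a unique invariant probability measure $\mu_A^\eps$ on $L_0^2(\T)$. It is the weak limit of the Ces\`aro means of the laws of the solution started from zero.
\end{prop}
\begin{proof}
The following estimates are derived for the regular approximations of Lemma \ref{wp}, and they pass to the limit. Constants may depend on $\eps$.

It\^o's formula for $\int X^2$ and for $\int X^4$ gives
\[
\fint_0^T\E\int|\nabla X|^p\le C,\qquad\fint_0^T\E\int X^2|\nabla X|^p\le C\fint_0^T\E\int X^2 .
\]
As $X$ has mean zero, Poincar\'e's inequality for $|X|^{2/p}X$ gives $\int|X|^{p+2}\le C\int X^2|\nabla X|^p$. The space $W^{1,p}\cap L^{p+2}$ embeds compactly in $L^2$, so the Ces\`aro means are tight. The semigroup is Feller, so their limit points are invariant.

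Two solutions with the same noise have finite total dissipation. By (A2) and the energy bound, $\fint_0^T\E\|X-X'\|_{L^1}\,dt\to0$. Hence all invariant measures agree on bounded functions that are Lipschitz for the $L^1$-norm. These functions determine the measure.
\end{proof}

\begin{thm}\label{measures}
Let $\eps_n\to0$, $A_n\to A$ and $\gamma>d/2$. Then $\mu_{A_n}^{\eps_n}\to\mu$ in the quadratic Wasserstein distance $\mathcal W_2$ over $H^{-\gamma}(\T)$.
\end{thm}
\begin{proof}
Let $X_n$ and $X$ start from zero. Suppose first that $A_n$ is regular. For $\phi$ as in Proposition \ref{hom}, the function $v(\tau)=(J^n_{t-\tau,t})^*\phi$ has mean zero, and $|v|\le1$. Put
\[
\mathcal E(r)=\int_\T\big(1+\eps_n^{d/2}|\nabla X_n(r)|\big)^p,\qquad q=\frac p{2-p}>1 .
\]
We have $\|v\|_{L^2}^2\le\|v\|_{L^p}^p\le C\|\nabla v\|_{L^p}^p$. By \eqref{ell} and H\"older's inequality,
\[
\frac d{d\tau}\|v\|_{L^2}^2\le-c\,\|v\|_{L^2}^{4/p}\,\mathcal E(t-\tau)^{-1/q}.
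\]
Integration and Jensen's inequality give $\|v(\tau)\|_{L^2}^2\le C\tau^{-q}\fint_{t-\tau}^t\mathcal E$. Hence, uniformly in $n$, $k$ and $T'\ge\tau$,
\begin{equation}\label{decay}
\frac1{T'}\int_\tau^{T'}\E\|(J^n_{t-\tau,t})^*\phi\|_{L^2}^2\,dt\le C(1+\tau)^{-q}.
\end{equation}
By the Clark--Ocone formula, it follows that
\begin{equation}\label{modes}
\fint_0^{T'}\E\ip{X_n(t)}\phi^2\,dt\le C .
\end{equation}
By approximation, \eqref{modes} also holds for general $A_n$.

By Proposition \ref{erg} and the lower semicontinuity of $\mathcal W_2$, we can choose $T_n\ge n$ such that
\[
\mathcal W_2(\mu_{A_n}^{\eps_n},\mu)^2\le\frac1n+\fint_0^{T_n}\E\|X_n(t)-X(t)\|_{H^{-\gamma}}^2\,dt .
\]
Once $T_n$ is fixed, Lemma \ref{wp} allows us to replace $A_n$ on the right by a regular flux. In view of \eqref{modes}, it suffices to treat a single mode. For that mode,
\[
\E\ip{X_n(t)-X(t)}\phi^2=\int_0^t\E\big\|\rho_{\eps_n}*\E[(J^n_{r,t})^*\phi|\F_r]-e^{-\lambda(t-r)}\phi\big\|_{L^2}^2\,dr .
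\]
Average over $t\in[0,T_n]$ and fix $T$. The part with $t-r\le T$ tends to zero by \eqref{co} for data (ii). By \eqref{decay}, the remaining part is at most $CT^{1-q}+Ce^{-2\lambda T}$. Let $T\to\infty$.
\end{proof}

\begin{rem}
Let $d=1$ and $r=p-1\in(0,1)$. If $X$ solves $(\mathrm{PL}_p^\eps)$, then $Y=\partial_xX$ solves the stochastic fast diffusion equation
\[
dY=\eps^{(r-1)/2}\Delta(|Y|^{r-1}Y)\,dt+\partial_x\rho_\eps*dW .
\]
By Theorem \ref{measures}, its invariant measures converge to spatial white noise of variance $1/(2\bar a)$, with the constant mode removed.
\end{rem}

\section{The case $p=1$}\label{one}

Let $\operatorname{Sgn}$ be the subdifferential of the Euclidean norm, or of any other norm on $\R^d$, so that crystalline energies are included. For $\nu>0$ consider
\[
(\mathrm{PL}_1^{\eps,\nu})\qquad dX\in\big(\eps^{-d/2}\div\operatorname{Sgn}(\nabla X)+\nu\Delta X\big)\,dt+\rho_\eps*dW .
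\]

\begin{thm}\label{tv}
For every $d\ge1$ and $\nu>0$, the conclusions of Theorems \ref{main} and \ref{measures} hold for $(\mathrm{PL}_1^{\eps,\nu})$. They also hold if $\Delta X$ is replaced by the drift of $(\mathrm{PL}_p^\eps)$, for any $p\in(1,2)$.
\end{thm}
\begin{proof}
These equations are $(\mathrm E_A^\eps)$ with $A(v)=\operatorname{Sgn}(v)+\nu|v|^{p-2}v$, $p\in(1,2]$. The second summand satisfies (A2). It satisfies (A1) because $|a-b|^{p/(p-1)}\le C(a-b)\cdot(v-w)$ for its values. Both conditions persist when a bounded maximal monotone map is added.
\end{proof}

Without noise, the energy identity gives $\int_0^\infty\|\nabla X\|_{L^1}\,dt\le C\eps^{d/2}\|x_0\|_{L^2}^2$. In that case the solution becomes constant instantly in the limit $\eps\to0$. With noise, Theorem \ref{tv} shows that $\E X(t)$ converges to $e^{t\div\bar a\nabla}x_0$, with a finite matrix $\bar a$.

The estimates of Subsection \ref{locsec} are uniform as $\nu\to0$, since they do not use (A2). The rest of the proof does use (A2), and we have not proved the following statement.

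\begin{conj}
Theorem \ref{tv} remains true for $\nu=0$.
\end{conj}

\appendix
\section{Some results on monotone fluxes}

By (A1), $|a-b|\le C(1+|v-w|)$ for $a\in A(v)$ and $b\in A(w)$. If $A_n\to A$, then taking $v=0$ and $|w|=1$ in the definition of $\mathfrak d$ shows that $A_n(0)$ is bounded for large $n$. Thus the $A_n$ have uniformly linear growth.

A monotone map is single-valued almost everywhere. For $0<\delta\le1$ we may therefore put $A^\delta(v)=(\rho_\delta*A)(v)+\delta v$, and we set $A^0=A$. The flux $A^\delta$ is regular. By Jensen's inequality it satisfies (A1) and (A2) with constant $3K$. Monotonicity under the convolution integral gives, for $a\in A^\delta(v)$ and $b\in A^{\delta'}(w)$,
\begin{equation}\label{defect}
(a-b)\cdot(v-w)\ge-C(\delta+\delta')(1+|v|^2+|w|^2).
\end{equation}
In the same way,
\begin{equation}\label{defect2}
\mathfrak d(A_n^\delta,A^{\delta'})\le C\big(\mathfrak d(A_n,A)+\delta+\delta'\big).
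\end{equation}
In particular, $A_n^{\delta_n}\to A$ whenever $\delta_n\to0$.

For $x_0\in H^1(\T)$, a solution of $(\mathrm E_A^\eps)$ is an adapted $L^2$-continuous process $X\in L^2(\Omega\times(0,T);H^1)$, for all $T$, such that
\[
dX=\eps^{-d/2}\div z\,dt+\rho_\eps*dW,\qquad X(0)=x_0,
\]
for some progressively measurable $z$ with $z\in A(\eps^{d/2}\nabla X)$ almost everywhere.

\begin{lem}\label{wp}
There is a unique solution, and it is $1$-Lipschitz in $x_0$ for the $L^2$-norm. The solution map thus extends to $x_0\in L^2(\T)$. For fixed $\eps$ and $T$, the solutions $X^\delta$ with flux $A^\delta$ converge to $X$ in $L^2(\Omega;C([0,T];L^2))$ as $\delta\to0$.
\end{lem}
\begin{proof}
Uniqueness and contractivity follow from monotonicity. For regular fluxes, existence is the classical variational theorem \cite[Theorem 4.2.4]{PR}. It\^o's formula for $X^\delta(\cdot+y)-X^\delta$ gives
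\[
\E\|\nabla X^\delta(t)\|_{L^2}^2\le\|\nabla x_0\|_{L^2}^2+C_\eps t .
\]
By \eqref{defect}, $X^\delta$ is Cauchy in the stated space. Along a subsequence, $\nabla X^\delta$ and $z^\delta$ converge weakly in $L^2$ to $\nabla X$ and some $z$. It\^o's formula for the squared norms gives $\E\iint z^\delta\cdot\nabla X^\delta\to\E\iint z\cdot\nabla X$. Minty's argument, with \eqref{defect} for $\delta'=0$, shows that $z\in A(\eps^{d/2}\nabla X)$.
\end{proof}

The extension to $L^2$ is a limit solution in the terminology of \cite{GT1}. For the $p$-Laplacian it agrees with the variational solution, by uniqueness of the latter.

\begin{lem}\label{flat}
Let $A_n\to A$ be regular and $L_n\to\infty$. Let $u_n$ solve \eqref{micro} on $\T_{L_n}$ with flux $A_n$ and $u_n(0)=0$. For $r,t\ge0$ and bounded, compactly supported $f$, the numbers
\[
\E\big[u_n(t,0)\ip{W(r+1)-W(r)}f\big]
\]
converge. The limit does not depend on the choice of the sequences $A_n\to A$ and $L_n$.
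\end{lem}
\begin{proof}
It\^o's formula for the fourth power of $u_n(\cdot+y)-u_n$ gives $\E|\nabla u_n(t)|^4\le Ct^2$. Let $v_j$ be the solution with flux $A^{1/j}$ on $\T_j$ started from zero. Fix $R$, and for large $n$ and $j$ couple the two noises so that they agree on $B_{3R}$. Take $\one_{B_R}\le\chi\le\one_{B_{2R}}$ with $|\nabla\chi|\le1/R$. Testing with $\chi^2(u_n-v_j)$ and using Gr\"onwall's lemma, we get
\[
\E\fint_{B_R}|u_n(t)-v_j(t)|^2\le C_t\big(R^{-2}+\mathfrak d(A_n,A^{1/j})\big).
\]
The expectation in the statement is unchanged if the point $0$ and the function $f$ are translated together, so we may average it over $B_R$. By \eqref{defect2}, its values for $u_n$ and $v_j$ differ by at most $C/R+o(1)$ as $n,j\to\infty$. Since $R$ is arbitrary, both sequences converge to the same limit.
\end{proof}

\end{document}
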